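\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\U{\mathcal{U}}
\newcommand\D{\mathcal{D}}
\newcommand\X{\mathcal{X}}
\newcommand\Sc{\mathcal{S}}

\begin{document}

\title[Generic blowup for high dimensional NLW]{Finite time blowup for generic scalar wave equations with bounded smooth nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scalar wave equation $\Box u=f(u)$ on $\R^{1+d}$, where $f\colon\R\to\R$ is smooth, vanishes at the origin, and is bounded together with all its derivatives. Smooth data are known to give global smooth solutions when $d\le 9$, while for $d\ge 11$ Tao constructed one specially designed system of this type that blows up. We show that from dimension eleven onwards blowup is the rule: for an open and dense set of scalar nonlinearities $f$, and every $d\ge 11$, some smooth compactly supported initial data blow up in finite time. We also show that blowup occurs in the same dimensions for a compactly supported $f$.
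\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be the Fr\'echet space of smooth functions $f\colon\R\to\R$ with $f(0)=0$ for which all the norms
$$\|f\|_{C^k}:=\max_{0\le i\le k}\ \sup_{y\in\R}|f^{(i)}(y)|$$
are finite. For $f\in\X$ we consider the equation
\begin{equation}\label{nlw}
\Box u=f(u),\qquad \Box:=-\partial_t^2+\Delta,
\end{equation}
for a real field $u$ on $\R^{1+d}$. The best known example is the sine-Gordon equation, $f(u)=\sin u$. Smooth compactly supported data launch a unique local smooth solution, which continues for as long as it stays bounded; see \cite{sogge}. If all such solutions are global, we say that \emph{global regularity} holds for \eqref{nlw}.

Since $f$ is Lipschitz, finite energy solutions of \eqref{nlw} are global in every dimension. Whether they stay smooth is a different matter. This question was studied by Heinz and von Wahl \cite{hw}, Pecher \cite{pecher}, Brenner \cite{brenner}, and Brenner and von Wahl \cite{bw}, whose methods give global regularity for $d\le 9$. A proof for the class $\X$ is in \cite[Appendix A]{tao}. In response to a question of Rauch, Tao \cite{tao} showed that some restriction on the dimension is needed: for $d\ge 11$ there is a system of two equations of the form \eqref{nlw} with a solution that blows up.

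In \cite{tao} the solution $u$ is written down first, and $f$ is then read off from $\Box u$, a new piece of $f$ being used at each scale. This requires $u$ to be essentially injective, so it does not apply to scalar equations. The resulting system is not Hamiltonian. Above all, the construction gives no information about any nonlinearity other than the one it produces, so it leaves open the possibility that global regularity holds in all dimensions for all but very exceptional $f$. Our main result is that the opposite is true.

\begin{theorem}[Generic blowup]\label{main}
There is an open and dense set $\mathcal O\subset\X$ such that, for every $f\in\mathcal O$ and every $d\ge 11$, global regularity fails for \eqref{nlw}.
\end{theorem}

Thus global regularity holds for every $f\in\X$ if $d\le 9$, and only for a nowhere dense set of $f$ if $d\ge11$. Being scalar, all these equations are Hamiltonian. The set $\mathcal O$ contains functions arbitrarily close to $\sin u$. It also contains entire functions of exponential type, since these are dense in $\X$.

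It was suggested in \cite[Remark 1.4]{tao} that the positive results might extend to $d=11$ if the derivatives of $f$ decay at infinity, or if $f$ has compact support. This is not the case.

\begin{theorem}[Compactly supported nonlinearity]\label{compact}
There is a compactly supported $f\in\X$ such that global regularity fails for \eqref{nlw} in every dimension $d\ge 11$.
\end{theorem}

Blowup has also been established for defocusing energy-supercritical equations: for systems by Tao \cite{tao-super}, and recently for real scalar equations with a power nonlinearity by Cadiot, Ionescu and Palasek \cite{cip} and by Shao, Wei and Zhang \cite{swz}. Those solutions are built on self-similar profiles and rely on the growth of the nonlinearity, which is absent here.

We now describe the argument informally. The mechanism is the cascade of \cite{tao}, in which a wave of amplitude $A$ and frequency $N$ makes $f(u)$ oscillate at frequency $AN$, and this source emits a new wave which focuses to a larger amplitude. (For cascades through separated scales in fluid equations, see \cite{cmz}.) Our task is to make a \emph{fixed} function $f$ run this cascade forever.

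Take $d=11$ and $u$ spherically symmetric, and reverse time, so that the waves focus at the vertex of the cone $t=|x|$. Suppose that on this cone, at distance about $L=1/N$ from the vertex, the wave has a zero of high order $n$. Near that zero,
$$u\approx N_+(t-|x|)+P(\rho),\qquad N_+\sim AN,$$
where $\rho$ measures position along the cone in units of $\ell L$, with $\ell\sim A^{-1/n}$, and $P$ is a monic polynomial of degree $n$. The $n-1$ free coefficients of $P$ record how the zero is unfolded at the level $u=O(1)$. The source $f(u)$ then emits a wave of frequency $N_+$ and amplitude $A_+\sim L^6\ell N_+^4$, whose profile on the time axis is
$$\Phi(y)=-\int_\R f^{(4)}(y+P(\rho))\,d\rho .$$
If $A=N^\alpha$, then $A_+=N_+^{\alpha_+}$ with
\begin{equation}\label{mobius}
\alpha_+\approx\frac{(4-\frac1n)\alpha-2}{1+\alpha}.
\end{equation}
For $n=\infty$ this is the numerology of \cite{tao}. For large $n$ the map \eqref{mobius} has a repelling fixed point near $1+\frac1n$.

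The cascade continues if the new wave again has a zero of order $n$ on the cone. This is a system of $n-1$ equations in the $n-1$ coefficients of $P$, and it is linear in $f$. We will show that it has a non-degenerate solution for a dense set of $f$. Given $f$ and $k$, the equations that involve at most $k$ derivatives of $f$ can be nearly solved by the choice of $P$, if $n$ is large enough. The remaining equations can be solved by changing $f$ slightly in $C^k$.

Errors in $P$ are hugely amplified from one scale to the next. We therefore select the initial data from an $n$-parameter family by a degree argument, in the manner of the covering relations of \cite{zg}. This is insensitive to small changes in $f$, which gives openness. Away from the cone, $f(u)$ emits many other waves, which we make no attempt to describe. A representation formula reduces everything to derivatives transverse to the cone, and the rest of the solution enters only through the boundedness of $f$.

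\begin{remark}
Some exceptional set is necessary in Theorem \ref{main}, as $f=0$ shows. We do not decide whether $\sin u$ itself belongs to $\mathcal O$, and we say nothing about $d=10$. The proof is by contradiction, and it does not identify the first blowup time or the blowup rate.
\end{remark}

\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. The constants may depend on the nonlinearity and on the numbers of derivatives involved, but never on the scale $N$. The constant in an exponent $O(1/n)$ is absolute. We write $o(1)$ for a quantity that tends to zero as $N\to\infty$, uniformly in all other variables, and we put $\langle x\rangle:=1+|x|$.

It suffices to prove both theorems for $d=11$. Higher dimensions follow by adding variables on which the data do not depend, cutting off, and using finite speed of propagation. From now on $d=11$, the spatial variable appears only through its length $r$, and the letter $x$ is free for other uses.

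\section{A lemma on spherically symmetric waves}

We write spherically symmetric functions in the null coordinates $\sigma=t-r$, $s=t+r$, in which
\begin{equation}\label{box}
\Box=-4\partial_\sigma\partial_s+\frac{20}{s-\sigma}(\partial_s-\partial_\sigma).
\end{equation}
For a smooth function $h$ of one variable, put
$$\U h(\sigma,s):=\int_0^1\beta(\xi)\,h(\sigma+(s-\sigma)\xi)\,d\xi,\qquad \beta(\xi):=630\,\xi^4(1-\xi)^4 .$$
This is the average over all directions of the plane waves with profile $h$. So it is a smooth free wave, equal to $h$ on the time axis. Integrating by parts $i$ times gives
\begin{equation}\label{smoothing}
|\partial_\sigma^m\U h(\sigma,s)|\lesssim (s-\sigma)^{-i}\sup_{[\sigma,s]}|h^{(m-i)}|\qquad(0\le i\le4),
\end{equation}
where a derivative of negative order means any primitive. The trace $B(x):=\U h(0,x)$ on the cone and the transverse slope $a(x):=\partial_\sigma\U h(0,x)$ satisfy
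\begin{equation}\label{odes}
xa'=5(B'-a),\qquad 15120\,h=(x\partial_x+5)(x\partial_x+6)\cdots(x\partial_x+9)B .
\end{equation}
The first identity is the wave equation on $\sigma=0$, and the second can be checked on monomials.

We need a form of the classical representation formula for radial waves in odd dimensions (compare \cite{rammaha}). Put $c_0:=1/60480$ and
$$\D_sg(\tau):=(s-\tau)^{-5}\partial_\tau^4\big((s-\tau)^{10}g(\tau)\big).$$
Thus $\D_s g$ is $(s-\tau)^5g^{(4)}$ plus a linear combination of the terms $(s-\tau)^{1+i}g^{(i)}$ with $0\le i\le3$.

\begin{lemma}[Duhamel formula]\label{duhamel}
Let $u$ be a smooth spherically symmetric solution of $\Box u=F$ on $\{0\le\sigma\le s\le T\}$, with $u=\U h$ near $s=T$. Then
\begin{equation}\label{rep}
u(\sigma,s)=\U h(\sigma,s)-c_0\int_s^T\U\big[\D_{\tilde s}F(\cdot,\tilde s)\big](\sigma,s)\,d\tilde s .
\end{equation}
\end{lemma}

\begin{proof}
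Put $K:=\D_sF(\cdot,s)$. By \eqref{box}, the operator $\Box$ applied to the right-hand side gives
$$-4c_0(s-\sigma)^{-5}\partial_\sigma\big((s-\sigma)^5\U K\big)=10080\,c_0(s-\sigma)^{-10}\int_\sigma^s(\tau-\sigma)^3(s-\tau)^5K(\tau)\,d\tau .$$
Four integrations by parts show that the last integral is $6(s-\sigma)^{10}F(\sigma,s)$. So both sides of \eqref{rep} solve the same equation, and they agree near $s=T$. By the energy inequality they are equal.
\end{proof}

The point of the next estimate is that a rapidly varying source needs to be differentiated only on the single cone on which we evaluate.

\begin{lemma}\label{kernel}
Let $0\le\sigma\le s/2$ and $s\le\tilde s$, and let $g$ be smooth with $|g|\le1$ on $[\sigma,s]$. Then
$$|\U[\D_{\tilde s}g](\sigma,s)|\lesssim \tilde s^5s^{-4}.$$
Suppose also that $J\ge5$, that $\Lambda\ge1/\tilde s$, and that $|g^{(i)}|\le\Lambda^i$ for $i\le J$ at the point $\sigma$. If $\Lambda s<1$, suppose that these bounds hold on all of $[\sigma,s]$. Then for $1\le m\le J$,
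$$|\partial_\sigma^m\U[\D_{\tilde s}g](\sigma,s)|\lesssim\tilde s^5\min(\Lambda,1/s)^5\max(\Lambda,1/s)^{m-1}.$$
\end{lemma}

\begin{proof}
We can write $\D_{\tilde s}g$ as a linear combination of $g_i^{(i)}$ for $0\le i\le 4$, where $g_i:=(\tilde s-\tau)^{1+i}g$. The first claim then follows from \eqref{smoothing}.

For the second, note that $\partial_\sigma^m\U h$ is the average of $h^{(m)}$ against the weight $(1-\xi)^m\beta(\xi)$, which vanishes to order $4$ at $\xi=0$ and to order $m+4$ at $\xi=1$. Suppose $\Lambda s\ge1$. In the term coming from $g_i$, integrate by parts $m+i$ times. The remaining integral is $O(s^{-m-i}\tilde s^{1+i})$. Boundary terms occur only at $\xi=0$, and they are
$$O\big(s^{-l-1}|g_i^{(m+i-1-l)}(\sigma)|\big)=O\big(s^{-l-1}\tilde s^{1+i}\Lambda^{m+i-1-l}\big),\qquad l\ge4 .$$
All these quantities are $O(\tilde s^5s^{-5}\Lambda^{m-1})$.

If $\Lambda s<1$, take $h=\D_{\tilde s}g$ and integrate by parts only $m-1$ times. The remaining integral is $O(s^{1-m}\sup|h'|)$, and the boundary terms are $O(s^{-l-1}\tilde s^5\Lambda^{m+3-l})$ with $4\le l\le m-2$. All these are $O(\tilde s^5\Lambda^5s^{1-m})$.
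\end{proof}

\section{Oscillatory integrals}

The van der Corput lemma \cite[Chapter VIII]{stein} remains true when the exponential is replaced by the derivative of any bounded function.

\begin{lemma}\label{vdc}
Let $i\ge1$, and let $\phi$ be real with $|\phi^{(i)}|\ge\Lambda>0$ on an interval $I$. Then the set $\{|\phi|\le\delta\}$ has measure $O((\delta/\Lambda)^{1/i})$. If $i=1$, assume also that $\int_I|\phi''|\lesssim\Lambda$, or that $\phi'$ has $O(1)$ intervals of monotonicity. Then
$$\Big|\int_Iw\,g'(\phi)\Big|\lesssim\Lambda^{-1/i}\|g\|_{C^1}\Big(\sup_I|w|+\int_I|w'|\Big),$$
where the norm of $g$ need only be taken over the range of $\phi$.
\end{lemma}

\begin{proof}
The sublevel set bound is a standard consequence of Lagrange interpolation. For $i=1$, write $g'(\phi)=(g(\phi))'/\phi'$ and integrate by parts. For $i\ge2$, the set where $|\phi'|\le\Lambda^{1/i}$ has measure $O(\Lambda^{-1/i})$. Its complement splits into $O(1)$ intervals on which $\phi'$ is monotone, and there the case $i=1$ applies.
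\end{proof}

Let $n\ge 6$ be even. For $p=(p_0,\dots,p_{n-2})\in\R^{n-1}$ write
$$P_p(\rho):=\rho^n+\sum_{i=0}^{n-2}p_i\rho^i .$$
We call $P=P_p$ \emph{admissible} if $P''>0$ at every point where $P'\le0$. This is an open condition on $p$. It implies that for each $z\ge0$ the polynomial $P(\rho)+z\rho$ has exactly one real critical point, which is non-degenerate. The rescaled polynomials
$$\Theta_{P,z}(v):=\gamma^{-n}\big(P(\gamma v)+z\gamma v\big),\qquad\gamma:=(1+z)^{1/(n-1)},$$
together with their limit $\Theta_{P,\infty}(v)=v^n+v$, form a compact family with the same property.

\begin{lemma}\label{stationary}
For every admissible $P$ there is a constant $C_P\ge3+\sup_\rho(\frac12\rho^n-P(\rho))$, with $C_P\geq 1$, for which the following holds. Let $I$ be an interval containing $I_0:=[-C_P,C_P]$. Let $\Theta$ satisfy $\frac12\le\Theta^{(n)}/n!\le2$ on $I$, and $\|\Theta'-\Theta_{P,z}'\|_{C^{n-1}(I_0)}\le1/C_P$ for some $z\geq 0$. Let $w_1,w_2$ have total variation at most $1$ on $I$, with $\|w_i-1\|_{C^2(I_0)}\le1/C_P$. Then for $Z\ge1$ and $K\ge C_P$,
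\begin{gather*}
\Big|\int_Iw_1\sin(KZ\Theta)\Big|+\Big|\int_Iw_2\cos(KZ\Theta)\Big|\ge C_P^{-1}(KZ)^{-1/2},\\
\Big|\int_Iw_i\,g'(Z\Theta)\Big|\le C_PZ^{-1/2}\|g\|_{C^1},
\end{gather*}
where the norm of $g$ is taken over the range of $Z\Theta$.
\end{lemma}

\begin{proof}
By Taylor's theorem there is $v_0$, depending only on $P$, such that $|\Theta'|\ge1$ for $|v|\ge v_0$. Also $\Theta''$ has at most $n-2$ zeros. If $C_P$ is large, then on $[-2v_0,2v_0]$ the function $\Theta$ has a single critical point $v_c$, and $|\Theta'|+|\Theta''|$ is bounded below in terms of $P$. The upper bound now follows from Lemma \ref{vdc}. That lemma and the method of stationary phase also give
$$\int_Iw_ie^{\sqrt{-1}KZ\Theta}=w_i(v_c)\,\Xi\,(KZ)^{-1/2}+O((KZ)^{-1}),$$
where $\Xi$ is a complex number independent of $i$, $|\Xi|\sim1$, and the constants depend only on $P$. This gives the lower bound once $C_P$ is large enough.
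\end{proof}

\section{A self-reproducing profile}

Given a nonlinearity and $p\in\R^{n-1}$, define the \emph{profile}
\begin{equation}\label{profile}
\Phi_p(y):=-\int_\R f^{(4)}(y+P_p(\rho))\,d\rho ,
\end{equation}
and let $B_p(x):=\U\Phi_p(0,x)$ and $a_p(x):=\partial_\sigma\U\Phi_p(0,x)$. The integral is improper. One integration by parts for large $|\rho|$ makes the integrand $O(|\rho|^{-n})$, and its $p$-derivatives $O(|\rho|^{-2})$. Hence $\Phi_p$ has bounded derivatives of all orders, and it is a $C^1$ function of $p$ and a continuous function of $f$ in each $C^m$ norm. More precisely, $\Phi_p^{(l)}$ is controlled by $\|f\|_{C^{l+4}}$. In the same way $\Phi_p=\Gamma_p'''$, where $\Gamma_p(y):=-\int f'(y+P_p)\,d\rho$ is bounded with all its derivatives.

\begin{definition}\label{good}
Let $m_0\ge5$ and let $n$ be even. A nonlinearity $f\in\X$ is \emph{self-reproducing} with parameters $(m_0,n)$ if there are an admissible $P=P_{p^*}$ and a number $Y\ge1$ with the following properties. Here $\Phi,B,a$ correspond to $p=p^*$, and $S:=2(Y+C_P)$.
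\begin{itemize}
\item[(a)] We have $B^{(i)}(1)=0$ for $0\le i\le n-1$, while $B^{(n)}(1)>0$ and $a(1)>0$.
\item[(b)] The matrix $\big(\partial_{p_i}B_p^{(m)}(1)\big)_{0\le m,i\le n-2}$ is invertible at $p^*$.
\item[(c)] The functions $B'$ and $B''$ have no common zero in $[0,S]\setminus\{1\}$.
\item[(d)] One of the following holds.
\begin{itemize}
\item[(d1)] There are $b>0$ and $K\ge C_P$ such that $g(y):=f(y)-b\sin(Ky)$ obeys
$$4C_P^2\max_{m_0-1\le i\le m_0+1}\ \sup_{[Y,\infty)}|g^{(i)}|<bK^{m_0-1/2}.$$
\item[(d2)] The function $f$ is supported in $[-Y,Y]$, $\int_0^\infty y^4\Phi\,dy\ne0$, and $B',B''$ have no common zero in $[S,\infty)$.
\end{itemize}
\end{itemize}
\end{definition}

Conditions (a) and (b) say that the system described in the introduction has a non-degenerate solution. Conditions (c) and (d) will ensure that no other part of the cone emits a comparable wave. Theorems \ref{main} and \ref{compact} follow at once from the next two propositions.

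\begin{proposition}[Criterion for blowup]\label{criterion}
For every $m_0\ge5$ there is $n_0(m_0)$ with the following property. Let $f_*$ be self-reproducing with parameters $(m_0,n)$, where $n\ge n_0(m_0)$. Then global regularity fails for $f_*$. In case \textup{(d1)} it fails for all $f$ in a neighbourhood of $f_*$ in $\X$.
\end{proposition}

\begin{proposition}[Existence of profiles]\label{dense}
The nonlinearities that satisfy the hypotheses of Proposition \ref{criterion} with \textup{(d1)} are dense in $\X$. There is also one that satisfies them with \textup{(d2)}.
\end{proposition}

We prove Proposition \ref{dense} here and Proposition \ref{criterion} in the next section. All the quantities in (a)--(c) are linear in $f$, so we begin with a statement of linear independence. Let $\mathcal K$ be the space of distributions spanned by the functions $y^i1_{[0,1]}$, $i\geq 0$, and by the Dirac mass $\delta_1$ and its derivatives. For $\varphi\in C_c^\infty(\R)$ put
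$$\Phi_{[i]}\varphi(y):=\int_\R\rho^i\varphi^{(4)}(y+P(\rho))\,d\rho .$$

\begin{lemma}\label{indep}
Let $P$ be admissible, and suppose that it has $n-1$ distinct complex critical values.
\begin{itemize}
\item[(i)] If $\kappa$ is a tempered distribution supported in $[0,\infty)$ and $\langle\kappa,\Phi_{[0]}\varphi\rangle=0$ for all $\varphi$, then $\kappa=0$.
\item[(ii)] If $\kappa_0,\dots,\kappa_{n-2}\in\mathcal K$ and $\sum_i\langle\kappa_i,\Phi_{[i]}\varphi\rangle=0$ for all $\varphi$, then every $\kappa_i$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_i$ be the image of the measure $\rho^i\,d\rho$ under $P$. It is supported in $[y_0,\infty)$, where $y_0:=\min P$. In (i) the hypothesis says that $\partial^4(\kappa*\mu_0)=0$. The Laplace transform of $\mu_0$ is positive, so $\kappa=0$.

In (ii) we have $\partial^4\sum_i\kappa_i*\mu_i=0$. For large $J$ we can write $\partial^J\kappa_i=q_i(\partial)\delta_0+\tilde q_i(\partial)\delta_1$ with polynomials $q_i,\tilde q_i$. On $(y_0,y_0+1)$ we then have $\sum_iq_i(\partial)\mu_i=0$. We claim that this forces all $q_i$ to vanish. The same claim then applies to the $\tilde q_i$, and (ii) follows.

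For $y>y_0$ the equation $P(\rho)=y$ has two real roots $\rho_-<\rho_+$, and $\mu_i$ has density $\rho_+^i/P'(\rho_+)-\rho_-^i/P'(\rho_-)$. So the rational function
$$R(\rho):=\sum_iq_i\Big(\frac1{P'(\rho)}\partial_\rho\Big)\frac{\rho^i}{P'(\rho)}$$
takes the same value at $\rho_+$ and $\rho_-$. The monodromy group of $P$ is transitive and generated by transpositions, so it is the full symmetric group. By analytic continuation, $R$ takes the same value at any two complex roots of $P(\rho)=y$. Hence any pole of $R$ at a critical point of $P$ has even order.

Suppose that the $q_i$ are not all zero. Let $e$ be their largest degree, and $c_i$ the coefficient of degree $e$ in $q_i$. The non-zero polynomial $\sum_ic_i\rho^i$ has degree at most $n-2$, so it fails to vanish at one of the $n-1$ critical points. There $R$ has a pole of order exactly $2e+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
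Fix $f_0\in\X$ and $k\ge4$, and put $m_0:=k+2$. We look for $f$ arbitrarily close to $f_0$ in $C^k$. Adding a constant to $f$ does not affect (a)--(c) or (d1), so we may ignore the condition $f(0)=0$ until the end.

Consider the linear functionals of $f$ given by
$$M_i:=\int_0^1y^i\Phi\,dy\quad(3\le i\le8),\qquad D_l:=\Phi^{(l)}(1)\quad(0\le l\le n-5).$$
Property (a) holds as soon as
\begin{equation}\label{target}
M_3<0,\quad M_4=\dots=M_8=0,\quad D_0=\dots=D_{n-6}=0,\quad D_{n-5}=1 .
\end{equation}
Indeed, then $x^9B(x)=630\int_1^xy^4(x-y)^4\Phi\,dy$ is a positive multiple of $(x-1)^n$ to leading order at $x=1$, and $a(1)=-2520M_3$. We call the $M_i$, and the $D_l$ with $l\le k-4$, \emph{low}. They are bounded in the $C^k$ norm, and their number does not depend on $n$. We call the other $D_l$ \emph{high}.

\emph{Step 1: the low equations.} Each low functional has the form $-\int g_j[f](P(\rho))\,d\rho$, where $g_j[f](y)=\langle\kappa_j,f^{(4)}(y+\cdot)\rangle$ and the $\kappa_j\in\mathcal K$ are linearly independent.

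We claim that the origin lies in the convex hull of the curve $y\mapsto(g_j[f_0](y))_j$. Otherwise some linear combination of the $g_j[f_0]$ is non-negative and not identically zero. But such a combination is the second derivative of a bounded function, and a bounded convex function on $\R$ is constant. So there is a finitely supported positive measure $\nu$ of mass $2$ with $\int g_j[f_0]\,d\nu=0$ for all $j$. The distributions $\partial^4(\kappa_j*\nu)$ are linearly independent, so we can fix $\varphi_j\in C_c^\infty$ with $\int g_j[\varphi_{j'}]\,d\nu=\delta_{jj'}$.

The measure $\nu$ is the image of Lebesgue measure on $[-1,1]$ under a non-decreasing step function. Approximate this function in $L^1$ by a polynomial $\Pi$ with $\Pi'>0$ on $[-1,1]$, and put $P(\rho):=\rho^n+\Pi(\rho)$, with $n\ge n_0(m_0)$ large and even. Then $P$ is admissible. Indeed, $P'>0$ on $[0,\infty)$ and $P''>0$ on $(-\infty,-1]$. At a point of $[-1,0]$ where $P'\le0$ we have $n|\rho|^{n-1}\ge\min_{[-1,1]}\Pi'$, and so $P''>0$ there if $n$ is large.

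On $|\rho|\ge1$ we have $|P'|\ge n/2$ and $P''>0$. So by Lemma \ref{vdc},
$$\int_\R g_j[f](P)\,d\rho\to\int_{-1}^1g_j[f](\Pi)\,d\rho\qquad(n\to\infty).$$
Thus we can make the low functionals, evaluated on $f_0$ and the $\varphi_j$, as close as we like to the corresponding integrals against $-\nu$. This remains true after a slight change of $P$, by which we make its $n-1$ critical values distinct. (This is a Zariski open condition, and $\rho^n-n\rho$ satisfies it.) Adding to $f_0$ an arbitrarily small combination of the $\varphi_j$, we now obtain the low conditions in \eqref{target}.

From now on $P$ is fixed. By Lemma \ref{indep}(i), the low and high functionals together are independent on $C_c^\infty$. So the effect on the low functionals of any further small change of $f$ in $C^k$ can be undone by another small, compactly supported change, which does not affect the high functionals.

\emph{Step 2: condition (d1).} Add $b\sin(Ky)$ to $f$, with $b:=K^{-k-1}$ and $K$ large, and restore the low conditions. This change is $O(1/K)$ in $C^k$, while $bK^{m_0-1/2}=K^{1/2}$. All our other changes to $f_0$ have compact support. So (d1) holds if $K$ is large and $Y$ lies beyond their supports.

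\emph{Step 3: the high equations.} No non-trivial combination of high functionals is bounded on $C_c^\infty$ in the $C^k$ norm. To see this, note that $\mu_0$ has density $(c+o(1))(y-y_0)^{-1/2}$ as $y\downarrow y_0$, with $c>0$. So on the test function $\eta^k\varphi((y-1-y_0)/\eta)$, as $\eta\to0$, we have
$$D_l=-\eta^{k-l-7/2}\Big(c\int_0^\infty\varphi^{(l+4)}(v)v^{-1/2}\,dv+o(1)\Big).$$
For a suitable $\varphi$ the term with the largest $l$ dominates, and it is unbounded because $l\ge k-3$.

Hence the image of any $C^k$ ball in $C_c^\infty$ under the high functionals is a convex set on which no non-zero linear form is bounded above. Such a set is the whole space. So an arbitrarily small change of $f$ gives all of \eqref{target}.

\emph{Step 4: conditions (b) and (c).} Fix $Y$, and hence $S$. Let $\mathcal V\subset C_c^\infty$ be the common kernel of the low and high functionals. Adding a sufficiently small element of a finite-dimensional subspace of $\mathcal V$ preserves (a) and (d1).

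We have $B^{(m)}(1)=\langle\kappa_m,\Phi\rangle$ with linearly independent $\kappa_m\in\mathcal K$, and also $\kappa_m'\in\mathcal K$. The entries of the matrix in (b) are $\langle\kappa_m',\Phi_{[i]}f\rangle$. By Lemma \ref{indep}(ii), we can give the columns with $i\ge1$ any values we like by adding an element of $\mathcal V$. The entry with $m=i=0$ is $a(1)+B'(1)=a(1)\neq0$, whatever element we add. So the determinant is a polynomial on $f+\mathcal V$ which does not vanish identically, and an arbitrarily small change gives (b).

By (a), $B'$ has no zero in a punctured neighbourhood of $1$, and this persists under small changes from $\mathcal V$. For $x>0$ with $x\neq 1$, the kernels of $\Phi\mapsto B'(x)$ and $\Phi\mapsto B''(x)$ vanish for $y>x$, and vanish to orders exactly $3$ and $2$ as $y\uparrow x$. For $x=0$ they are multiples of $\delta_0'$ and $\delta_0''$. In both cases they are independent modulo $\mathcal K$. So by Lemma \ref{indep}(i), the map $\varphi\mapsto(B'(x),B''(x))$ sends $\mathcal V$ onto $\R^2$. By compactness, one finite-dimensional subspace $\mathcal V_0$ has this property for all $x\in[0,S]$ outside the neighbourhood of $1$. The pairs $(x,\varphi)$ for which $f+\varphi$ has $B'(x)=B''(x)=0$ then form a manifold of dimension $\dim\mathcal V_0-1$. So almost every small $\varphi\in\mathcal V_0$ gives (c). Subtracting the small constant $f(0)$ completes the proof of density.

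\emph{Step 5: the case (d2).} Take $f_0=0$ and omit Step 2. Then $f$ has compact support, and $\Phi$ vanishes for large positive $y$. By Lemma \ref{indep}(i), a small change from $\mathcal V$ makes $\int_0^\infty y^4\Phi\neq0$. We have
\begin{equation}\label{farB}
B'(x)=630\,x^{-6}\int_0^xy^5(1-y/x)^4\Phi'(y)\,dy ,
\end{equation}
and the integral tends to $-5\int_0^\infty y^4\Phi$ as $x\to\infty$. So $B'\ne0$ on some half-line, and this persists under small changes from any finite-dimensional subspace of $C_c^\infty$. Apply Step 4 on the remaining bounded interval. Finally, translate $f$ so that $f(0)=0$, and shift $p_0^*$ by the same amount. This leaves $\Phi$ unchanged, and (d2) holds for large $Y$.
\end{proof}

\section{Constructing the solution}

We now prove Proposition \ref{criterion}. Throughout this section $\Phi_p$ is the profile \eqref{profile} of $f_*$, and $P=P_{p^*}$. Put
$$m_*:=m_0+2,\qquad\eps:=\frac1{100m_*},\qquad q:=3-\frac\eps2,\qquad M:=n+5 .$$
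We take $n_0(m_0)$ to be a large absolute constant times $\eps^{-2}$. Factors $N^{O(1/n)}$ are then negligible compared with $N^{\eps^2/3}$.

We first fix some neighbourhoods. In case (d1) let $S_1:=S$. In case (d2) take $S_1\ge S$ so large that, for $\Phi=\Phi_{p^*}$, the integral in \eqref{farB} is bounded away from zero on $x\ge S_1$. Call a function $H$ \emph{close} if
$$\|H-\Phi_{p^*}\|_{C^M[0,S_1]}\le\delta_2 .$$
Let $B$ and $a$ be the trace and slope of $\U H$, and let $W:=[1-\delta_1,1+\delta_1]$ be the \emph{window}. By (a), (c) and (d), we can choose first $\delta_1$ and then $\delta_2$ so small that every close $H$ has the following properties.
\begin{itemize}
\item The function $B^{(n-1)}$ has exactly one zero $x_H$ in $W$, and $|x_H-1|\le\delta_1/2$.
\item On $W$, the functions $B^{(n)}$ and $a$ are $\sim1$, and each varies by a factor of at most $3/2$. For $m\le M+4$, the function $(x/x_H)^5(a(x)/a(x_H))^m$ has total variation at most $1/2$ on $W$.
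\item We have $|B'|+|B''|\gtrsim1$ on $[0,S_1]\setminus W$, and $B(1+\delta_1)\gtrsim1$.
\item In case (d2), $|\int_0^Sy^5(1-y/x)^4H'(y)\,dy|\gtrsim1$ for $x\ge S_1$.
\end{itemize}
Define
$$\Psi(H):=\big((-1)^iB^{(i)}(x_H)/i!\big)_{0\le i\le n-2}.$$
By (a) and (b), the map $p\mapsto\Psi(\Phi_p)$ vanishes at $p^*$ and has invertible derivative there. Fix a small closed ball $\mathcal B$ centred at $p^*$. We take it so small that this map differs from its linearisation by at most half the size of the latter, and that for $p\in\mathcal B$ and all $z\geq 0$,
\begin{gather*}
\|\Phi_p-\Phi_{p^*}\|_{C^M}\le\delta_2/2,\qquad P_p(\rho)-\tfrac12\rho^n\ge2-C_P,\\
\|\Theta_{P_p,z}-\Theta_{P,z}\|_{C^n(I_0)}\le1/(2C_P).
\end{gather*}
Next choose $\delta_3\le\delta_2/2$ so that, for $p\in\partial\mathcal B$,
\begin{equation}\label{delta3}
\|H-\Phi_p\|_{C^M[0,S_1]}\le\delta_3\quad\Longrightarrow\quad|\Psi(H)-\Psi(\Phi_p)|\le\tfrac12|\Psi(\Phi_p)| .
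\end{equation}
In case (d2) let $f:=f_*$. In case (d1) let $f\in\X$ be any function so near $f_*$ that (d1) still holds, that $\|f-f_*\|_{C^{M+5}}\le1$, and that the profiles of $f$ and $f_*$ differ by at most $\delta_3/2$ in $C^M$ for all $p\in\mathcal B$.

Now consider a scale $L=1/N$, an amplitude $A$, and a function $h(\tau)=AH(\tau/L)$ with $H$ close. We associate to them the quantities
$$\alpha:=\frac{\log A}{\log N},\qquad\ell:=\Big(\frac{AB^{(n)}(x_H)}{n!}\Big)^{-1/n},\qquad p:=\big(A\ell^i\Psi_i(H)\big)_{0\le i\le n-2}.$$
We call $(\alpha,p)$ the \emph{state}, and we will keep it in the set
$$Q:=[1,1+2/n]\times\mathcal B .$$
We also define a cutoff and a frequency envelope by
\begin{equation}\label{envelope}
T:=LN^{1/3-\eps/4},\qquad\Lambda(s):=AN\big(\langle s/L\rangle^{-4}+N^{-\eps}\langle s/L\rangle^{-q}\big)+N .
\end{equation}
Given constants $C_0,C_1$, we say that $(h,L,A)$ is \emph{controlled} if:
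\begin{itemize}
\item[(i)] $H$ is close, and $|H^{(m)}|\le C_0$ on $[0,N^\eps]$ for $0\le m\le M$;
\item[(ii)] $\sum_{i=1}^{m_*}|B^{(i)}(x)|\ge N^{-7\eps}$ for $x\in[0,N^\eps]\setminus W$;
\item[(iii)] $|\partial_\sigma^m\U h(\sigma,s)|\le C_1\Lambda(s)^m$ for $1\le m\le M+4$, $L\le s\le T$ and $0\le\sigma\le\min(L,s/2)$.
\end{itemize}

\begin{proposition}[One step of the cascade]\label{step}
Let $C_0$ be large, then $C_1$ large, and then $N$ large. Let $(h,L,A)$ be controlled, with state $(\alpha,p)\in Q$. Let $u$ be a smooth function on $\{0\le\sigma\le s\le T\}$ satisfying \eqref{rep} with $F=\chi(s)f(u)$, where $0\le\chi\le1$ and $\chi=1$ for $s\le T/2$. Define
$$N_+=1/L_+:=a(x_H)AN,\qquad A_+:=c_0x_H^5L^6\ell N_+^4 .$$
Define $T_+$ and $\Lambda_+$ from these by \eqref{envelope}, and put
$$h_+(\tau)=A_+H_+(\tau/L_+):=h(\tau)-c_0\int_{T_+}^T\D_sF(\cdot,s)(\tau)\,ds .$$
Then $(h_+,L_+,A_+)$ is controlled, and $\|H_+-\Phi_p\|_{C^M[0,S_1]}\le\delta_3$. Moreover $\sup|u|\gtrsim A$.
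\end{proposition}

Note that on $s\le T_+$ the function $u$ again satisfies \eqref{rep}, with $h_+,T_+$ in place of $h,T$.

\begin{proof}
Write $U:=\U h$, $x:=s/L$ and $x_+:=s/L_+$. Since $\alpha=1+O(1/n)$, we have
$$A=N^{1+O(1/n)},\qquad\ell=N^{O(1/n)},\qquad N_+=N^{2+O(1/n)},\qquad A_+=N_+^{1+O(1/n)} .$$
Also $T^6L^{-4}=N^{-3\eps/2}$. By (i) and \eqref{smoothing}, for $L_+\le s\le N^\eps L$ and $0\le \sigma\le s/2$,
\begin{equation}\label{Ubound}
|\partial_\sigma U|\lesssim N_+,\qquad|\partial_\sigma^mU|\lesssim A^{-1}N_+^m\quad(2\le m\le M+4).
\end{equation}
(For $m>M$, use \eqref{smoothing} with $i=4$ to get the bound $O(A^5N^m)$.) The constants here do not depend on $C_1$.

\emph{Step 1: transverse derivatives of $u$.} In view of Lemma \ref{kernel}, we need to estimate
$$\Sc(s):=\int_0^T\tilde s^5\min(\Lambda(\tilde s),1/s)^5\,d\tilde s .$$
For $E>0$ and $e>6/5$, scaling gives
$$\int_0^\infty\tilde s^5\min\big(E(\tilde s/L)^{-e},1/s\big)^5\,d\tilde s\sim L^6s^{-5}(Es)^{6/e}.$$
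Also $L^6N_+^5\sim\ell^{-1}A_+N_+$. So the three terms of $\Lambda$ contribute to $\Sc(s)$ at most constant multiples of
$$\Sc_1:=\ell^{-1}A_+N_+x_+^{-7/2},\qquad\Sc_2:=\ell^{-1}A_+N_+N^{-6\eps/q}x_+^{-5+6/q},\qquad\Sc_3:=N .$$
Let $\Lambda_2:=A_+N_+^{1-\eps}\langle x_+\rangle^{-q}$ be the middle term of $\Lambda_+(s)$. Since $5-6/q\ge q$ and $6/q-2\ge\eps/3$, we have
\begin{equation}\label{Sbounds}
\Sc_2=o(\Lambda_2)\ \text{ for }x_+\ge1,\qquad\Sc_1=o(\Lambda_2)\ \text{ for }x_+\ge N_+^{3\eps},\qquad\Sc_3=o(N_+).
\end{equation}
At $s=T_+$ we have $\Lambda_2\le N_+^{1-\eps/12+O(1/n)}$. Hence, for $T_+\le s\le L$, we get $\Sc(s)\le\Sc(T_+)=o(N_+)$, while $\Lambda(s)\sim N_+$. For $s\ge L$ we have $\Sc(s)\le T^6L^{-5}=o(N)$. In both cases
\begin{equation}\label{small}
\Sc(s)=o(\Lambda(s))\qquad(T_+\le s\le T).
\end{equation}

Consider the region
$$\mathcal G:=\big\{T_+\le s\le T,\ \ 0\le\sigma\le\max(N_+^{3\eps}L_+,1/\Lambda(s))\big\}.$$
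On $\mathcal G$ we have $\Lambda(s)s\ge2$ and $\sigma\le\min(L,s/2)$. So (iii) and \eqref{Ubound} give $|\partial_\sigma^mU|\lesssim\Lambda^m$ there. We claim that on $\mathcal G$, for $1\le m\le M+4$,
\begin{equation}\label{boot}
|\partial_\sigma^m(u-U)|\le\Lambda(s)^m .
\end{equation}
This holds at $s=T$. Suppose that it holds for all $\tilde s\ge s$. Then $|\partial_\sigma^iF|\lesssim\Lambda^i$ on that part of $\mathcal G$. Since $\Lambda$ is decreasing, $(\sigma,\tilde s)\in\mathcal G$ whenever $(\sigma,s)\in\mathcal G$ and $s\le\tilde s\le T$. If $\Lambda(\tilde s)s<1$, then the whole segment $[\sigma,s]\times\{\tilde s\}$ lies in $\mathcal G$. So Lemma \ref{kernel} applies to every term of \eqref{rep}, and gives
$$|\partial_\sigma^m(u-U)|\lesssim\Sc(s)\Lambda(s)^{m-1}.$$
By \eqref{small} this improves \eqref{boot}, and the claim follows by continuity. Using instead $\Sc(s)\le T^6s^{-5}$, together with the first part of Lemma \ref{kernel}, we also get
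\begin{equation}\label{noise}
|\partial_\sigma^m(u-U)|\lesssim N^{-3\eps/2}x^{-4}\Lambda(s)^m\qquad\text{on }\mathcal G,\quad0\le m\le M+4 .
\end{equation}
In particular $u(0,(1+\delta_1)L)=AB(1+\delta_1)+o(1)\gtrsim A$.

\emph{Step 2: the outer sources.} In Steps 2--5 we take $\tau=L_+y$ with $0\le y\le N_+^{3\eps}$. Then $(\tau,s)\in\mathcal G$ for all $s\in[T_+,T]$, and $\tau/L\le N^{-1/2}$. We split the integral defining $h_+$ into an \emph{inner} part $s\le N^\eps L$ and an \emph{outer} part $s\ge N^\eps L$.

In the outer part the first term of $\Lambda$ is dominated by the second. So this part contributes to $H_+^{(m)}(y)$, for $m\le M$, at most
$$C\ell^{-1}\int_{N^\eps}^{N^{1/3}}x^5\big(N^{-\eps}x^{-q}+A^{-1}\big)^{m+4}\,dx .$$
This is $O(N^{-9\eps})$ for $m=0$ and $O(N^{-13\eps})$ for $m\ge1$. The term $h$ contributes $O(A/A_+)$, which is smaller.

\emph{Step 3: the inner sources.} Put
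$$G(\tau):=\int_{T_+}^{N^\eps L}s^5f(u(\tau,s))\,ds .$$
The $m$th $\tau$-derivative of $\D_sF-s^5\partial_\tau^4F$ is $O(s^4N_+^{m+3+3\eps})$. Hence the inner part of $h_+$ equals $-c_0G^{(4)}+E$, where
\begin{equation}\label{Ebound}
|E^{(m)}|\lesssim N^{-1/2}A_+N_+^m\qquad(0\le m\le M).
\end{equation}

Let $1\le m\le M+4$. For $x\le N^\eps$ we have $\Lambda\lesssim N_+\langle x\rangle^{-q}$. So by \eqref{noise}, replacing $u$ by $U$ changes $G^{(m)}$ by at most
$$CL^6N_+^mN^{-3\eps/2}\int_0^\infty x\langle x\rangle^{-q}\,dx\lesssim L^6N_+^mN^{-3\eps/2}.$$
By \eqref{Ubound}, the chain rule gives $\partial_\sigma^mf(U)=f^{(m)}(U)(\partial_\sigma U)^m+O(N_+^m/A)$. Therefore
\begin{equation}\label{Gm}
\frac{G^{(m)}(\tau)}{L^6N_+^m}=\int_{T_+/L}^{N^\eps}x^5\vartheta(x)^mf^{(m)}(AV(x))\,dx+O(N^{-3\eps/2}),
\end{equation}
where
$$V(x):=\U H(\tau/L,x),\qquad\vartheta(x):=\frac{\partial_\sigma\U H(\tau/L,x)}{a(x_H)} .$$

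The derivatives of $V$ of order less than $M$ are within $O(N^{-1/2})$ of those of $B$. By (i) and (ii), the part of the range of integration outside $W$ splits into $O(N^{8\eps})$ intervals of length $O(N^{-7\eps})$, on each of which $|V^{(i)}|\gtrsim N^{-7\eps}$ for some $1\le i\le m_*$. By Lemma \ref{vdc}, these intervals contribute to \eqref{Gm} at most
$$CN^{13\eps}(AN^{-7\eps})^{-1/m_*}\le N^{-15\eps}.$$

On $W$ we substitute $x=x_H-\ell\rho$, and put
$$\phi(\rho):=AV(x),\qquad w_m:=(x/x_H)^5\vartheta^m,\qquad I_m(y):=\int w_mf^{(m)}(\phi)\,d\rho .$$
Then $\frac12\le\phi^{(n)}/n!\le2$, and $w_m$ has total variation at most $1$. By Lemma \ref{vdc}, $I_m$ is bounded by a constant that depends on neither $C_0$ nor $C_1$. Collecting our estimates, we obtain
\begin{align}
G^{(m)}(\tau)&=x_H^5L^6\ell N_+^m\big(I_m(y)+O(N^{-7\eps/5})\big)&&(1\le m\le M+4),\label{Gfinal}\\
H_+^{(m)}(y)&=-I_{m+4}(y)+O(N^{-7\eps/5})&&(0\le m\le M).\label{Hfinal}
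\end{align}
This gives the bounds in (i) for $H_+$, if $C_0$ is large.

\emph{Step 4: the new profile.} Put $\theta(\rho):=a(x)/a(x_H)$. Taylor expansion in $\tau/L=y/(a(x_H)A)$, and then in $\rho$, gives
\begin{equation}\label{phase}
\phi(\rho)=P_p(\rho)+e(\rho)+y\,\theta(\rho)+O(N^{-1/2}).
\end{equation}
Here the last error is measured in $C^n$, and $e^{(i)}=O(\ell|\rho|^{n+1-i})$ for $i\le n+1$. We have $\theta(0)=1$ and $\theta^{(i)}=O(\ell^i)$.

Suppose that $y\le S_1$. On bounded sets of $\rho$ we have $\phi=y+P_p+o(1)$ in $C^n$, and $w_m=1+o(1)$. Since $\phi^{(n)}\sim1$, we have $|\phi'|\gtrsim|\rho|^{n-1}$ for large $|\rho|$. So by Lemma \ref{vdc}, the region $|\rho|\ge\rho_1$ contributes $O(\rho_1^{1-n})$ to $I_m$ when $\rho_1$ is large. Hence
$$I_m(y)=\int_\R f^{(m)}(y+P_p)\,d\rho+o(1).$$
By \eqref{Hfinal} and the choice of $f$, we conclude that $\|H_+-\Phi_p\|_{C^M[0,S_1]}\le\delta_3$. In particular $H_+$ is close. This completes (i), and gives (ii) on $[0,S_1]$.

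\emph{Step 5: the far field.} Let $S\le y\le N_+^\eps$. On the window we have $P_p+e\ge P_p-\frac12\rho^n$ and $\theta\ge\frac12$. So \eqref{phase} gives
\begin{equation}\label{above}
\phi\ge y/2-C_P+1\ge Y+1 .
\end{equation}
Write $B_+$ for the trace of $\U H_+$.

Suppose first that (d1) holds. Since $B'(x_H)=-p_1/(A\ell)=o(1)$, the first identity in \eqref{odes} gives $\theta'(0)=(5/x_H+o(1))\ell$. So $z:=y\theta'(0)$ is positive and comparable to $y\ell$. Put
$$\gamma:=(1+z)^{1/(n-1)},\qquad Z:=\gamma^n,\qquad\Theta(v):=\phi(\gamma v)/Z .$$
Then $\ell\gamma\lesssim N^{-1/n+3\eps/(n-1)}=o(1)$. By \eqref{phase}, on $I_0$ we have
$$\Theta'=\Theta_{P_p,z}'+O(\ell\gamma+N^{-1/2})\ \text{ in }C^{n-1},\qquad w_m(\gamma v)=1+o(1)\ \text{ in }C^2 .$$
So Lemma \ref{stationary} applies. Write $f=b\sin(K\cdot)+g$. We use the lower bound of that lemma for the first summand, and the upper bound, with \eqref{above}, for the second. By (d1), this gives
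$$|I_{m_0}(y)|+K^{-1}|I_{m_0+1}(y)|\ge\frac{bK^{m_0-1/2}}{2C_P}\,\gamma Z^{-1/2}\gtrsim(1+z)^{-1/2}\gtrsim N_+^{-\eps/2}.$$
This dominates the error in \eqref{Hfinal}, because $N_+^{\eps/2}\le N^{11\eps/10}$. So
$$|H_+^{(m_0-4)}(y)|+|H_+^{(m_0-3)}(y)|\gtrsim N_+^{-\eps/2}.$$
Differentiating the second identity in \eqref{odes} $m_0-4\ge1$ times and $m_0-3$ times, we obtain
$$\sum_{i=1}^{m_*}|B_+^{(i)}(y)|\gtrsim y^{-5}N_+^{-\eps/2}\ge N_+^{-6\eps}.$$
This gives (ii).

Now suppose that (d2) holds. We estimate $G^{(5)}(\tau)$ directly. Its integrand is $O(s^5N_+^5)$, and it vanishes unless $|u|\le Y$. By \eqref{above} and \eqref{noise}, the window does not contribute. The range $x\le N^{-3\eps}$ contributes $O(L^6N_+^5N^{-18\eps})$. Elsewhere, \eqref{noise} shows that $|u|\le Y$ forces $|V|\lesssim N^{11\eps}/A$. Applying the sublevel set bound of Lemma \ref{vdc} on the intervals of Step 3, we get a contribution of at most
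$$CL^6N_+^5N^{13\eps}(N^{18\eps}/A)^{1/m_*}\le L^6N_+^5N^{-18\eps}.$$
With Step 2 and \eqref{Ebound}, this gives $H_+'(y)=O(N^{-13\eps})$ for $S\le y\le N_+^\eps$. Since $H_+$ is close, \eqref{farB} now shows that, for $S_1\le x\le N_+^\eps$,
$$|B_+'(x)|\ge cx^{-6}-O(N^{-13\eps})\gtrsim N_+^{-6\eps}$$
with $c\gtrsim1$. So (ii) holds in this case too.

\emph{Step 6: the new envelope.} Let $L_+\le s\le T_+$, $0\le \sigma\le\min(L_+,s/2)$ and $1\le m\le M+4$. We estimate the three parts of $\partial_\sigma^m\U h_+$.

By \eqref{Ubound}, the term $\U h$ contributes $O(N_+^m)=O(\Lambda_+^m)$, with a constant independent of $C_1$.

Lemma \ref{kernel} applies to the other two parts as in Step 1. The outer part contributes $O((\Sc_2+\Sc_3)N_+^{m-1})$, which is $o(\Lambda_+^m)$ by \eqref{Sbounds}.

The inner part contributes $O((\Sc_1+\Sc_2+\Sc_3)N_+^{m-1})$. This is $o(\Lambda_+^m)$ if $x_+\ge N_+^{3\eps}$, by \eqref{Sbounds}. It is also $o(\Lambda_+^m)$ if $x_+\le N_+^{3\eps}$ and $m\ge2$, because then $\Lambda_+\gtrsim A_+N_+^{1-12\eps}$. In the remaining case, $x_+\le N_+^{3\eps}$ and $m=1$, we use \eqref{smoothing}, \eqref{Ebound} and \eqref{Gfinal} instead:
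$$|\partial_\sigma\U(-c_0G^{(4)}+E)|\lesssim s^{-4}\sup|G'|+\sup|E'|\lesssim A_+N_+x_+^{-4}\lesssim\Lambda_+ .$$
For large $N$, the final constant is again independent of $C_1$. So (iii) holds for $h_+$ if $C_1$ is large.
\end{proof}

We can now finish the proof of Proposition \ref{criterion}. Suppose, for a contradiction, that global regularity holds for $f$. We first build a family of solutions that start the cascade.

Fix a large $N_0=1/L_0$, and let $T_0$ be given by \eqref{envelope}. Let $\zeta$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\omega=(\alpha,p)\in Q$, put
$$A_0:=N_0^\alpha,\qquad H_0(y):=\partial_y^3\big(\zeta(y/N_0^\eps)\Gamma_p(y)\big),\qquad h_0(\tau):=A_0H_0(\tau/L_0).$$
Then $H_0=\Phi_p$ on $[0,N_0^\eps]$, and $(h_0,L_0,A_0)$ is controlled if $C_0,C_1$ are large. Indeed, (i) is clear, and (iii) follows from \eqref{smoothing} with $i=4$. Property (ii) follows as in Step 5. In case (d1) we apply Lemma \ref{stationary} to the integral \eqref{profile}, with $z=0$ and $w_1=w_2=1$. In case (d2) we use \eqref{farB} and the vanishing of $\Phi_p$ on $[S,\infty)$.

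Let $t_0:=T_0/6$ and $\sigma_1:=2N_0^\eps L_0$. Let $\chi(s)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $s\le T_0/2$ and to $0$ near $T_0$. On the region
$$\{-t_0\le\sigma\le2\sigma_1,\ s\le T_0,\ t\ge t_0\}$$
we have $r\ge t_0/2$. There we solve $\Box u=\chi(s)f(u)$, with $u=\U h_0$ on the characteristic sides $s=T_0$ and $\sigma=2\sigma_1$. This is a Goursat problem in $1+1$ dimensions with smooth coefficients and a Lipschitz nonlinearity, so Picard iteration gives a smooth solution. It equals $\U h_0$ near $s=T_0$. It vanishes for $\sigma\ge\sigma_1$, since $h_0$ and $f(0)$ do, and we extend it by zero up to the axis.

At time $t_0$ this gives smooth spherically symmetric Cauchy data on $r\le2t_0$. Cut these off outside $r\le3t_0/2$, and solve \eqref{nlw} backwards to $t=0$, as global regularity allows. We obtain a smooth solution $u_\omega$ of $\Box u=\chi(s)f(u)$ on $\{0\le\sigma\le s\le T_0\}$, which satisfies \eqref{rep} with $h=h_0$. By the local stability theory for \eqref{nlw}, $u_\omega$ depends continuously on $\omega$ in the $C^\infty$ topology. Since $Q$ is compact,
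\begin{equation}\label{bounded}
\sup_{\omega\in Q}\ \sup|u_\omega|<\infty .
\end{equation}

We now apply Proposition \ref{step} repeatedly, for as long as the state remains in $Q$. This gives triples $(h_j,L_j,A_j)$ and states $X_j=(\alpha_j,p^{(j)})$, which depend continuously on $\omega$. Put $X_{-1}:=\omega$, let $\Omega_{-1}$ be the interior $Q^\circ$ of $Q$, and let
$$\Omega_j:=\{\omega\in\Omega_{j-1}:X_j(\omega)\in Q^\circ\}.$$
Then $X_{j+1}$ is defined on $\overline{\Omega_j}$. Let $X^*=(\alpha^*,p^*)$ be the centre of $Q$. We claim that for every $j\ge-1$,
\begin{equation}\label{degree}
X_j(\partial\Omega_j)\subset\partial Q\qquad\text{and}\qquad\deg(X_j,\Omega_j,X^*)=\pm1 .
\end{equation}
This is trivial for $j=-1$. Assume it for $j$, and let $\omega\in\partial\Omega_j$. There are two cases.

Suppose that $\alpha_j$ is an endpoint of $[1,1+2/n]$. For $j\ge0$, the definitions of $A_+$ and $N_+$ give
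$$\alpha_{j+1}-\alpha_j=-\frac{\alpha_j^2-(3-\frac1n)\alpha_j+2}{1+\alpha_j}+o(1).$$
The numerator equals $1/n>0$ at $\alpha_j=1$, and $-1/n+6/n^2<0$ at $\alpha_j=1+2/n$. For $j=-1$ we have $\alpha_0=\alpha_{-1}$. So $\alpha_{j+1}$ lies outside the open interval, on the same side of $\alpha^*$ as $\alpha_j$.

Suppose instead that $p^{(j)}\in\partial\mathcal B$. We have $p^{(j+1)}=\Delta\Psi(H_{j+1})$, where $\Delta$ is the diagonal matrix with entries $A_{j+1}\ell_{j+1}^i\gtrsim A_{j+1}^{2/n}$, $0\le i\le n-2$. These entries are as large as we like when $N_0$ is large. So by \eqref{delta3}, $p^{(j+1)}\notin\mathcal B$, and
$$|\Delta^{-1}(p^{(j+1)}-p^*)-\Psi(\Phi_{p^{(j)}})|<|\Psi(\Phi_{p^{(j)}})| .$$

In both cases $X_{j+1}(\omega)\notin Q^\circ$, which gives the first part of \eqref{degree} for $j+1$. For the second part, deform $\Delta^{-1}$ to the identity through positive diagonal matrices, and then use linear homotopies. This shows that $X_{j+1}-X^*$ is homotopic on $\partial\Omega_j$, without passing through zero, to
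$$\big(\alpha_j-\alpha^*,\ \Psi(\Phi_{p^{(j)}})\big).$$
By the choice of $\mathcal B$, this is in turn homotopic to a fixed invertible linear map applied to $X_j-X^*$. Hence $\deg(X_{j+1},\Omega_j,X^*)=\pm1$. By excision we may replace $\Omega_j$ with $\Omega_{j+1}$, and \eqref{degree} follows.

In particular, every $\Omega_j$ is non-empty. For $\omega\in\Omega_j$, Proposition \ref{step} gives
$$\sup|u_\omega|\gtrsim A_j\ge N_j\ge2^jN_0 .$$
For large $j$ this contradicts \eqref{bounded}. This proves Proposition \ref{criterion}, and with it Theorems \ref{main} and \ref{compact}.

\end{document}
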